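\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Dimension-dependent eigenvalue inequalities in terms of Schatten norms of semigroup differences, and application to Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demuth and Katriel bounded the moment of order $\gamma$ of the negative eigenvalues of a self-adjoint operator $B$ by a Schatten norm $\|e^{-tB}-e^{-tA}\|_q^q$, where $A\ge0$. For general operators such a bound holds exactly when $q\le\gamma$. We extend it to a family of inequalities indexed by a dimension $d$. The case $d=0$ is the general one, and $d\ge1$ covers Schr\"odinger operators with arbitrary electric and magnetic potentials. The bound then holds for $q\le\gamma+d/2$ (for $q\le2\gamma$ if $d=1$, $\gamma<1/2$), including $\gamma=0$ when $d\ge3$, with a constant independent of the operators. This range is exact. For $q=\gamma+d/2>1$ the Lieb-Thirring and Cwikel-Lieb-Rozenblum inequalities are recovered as $t\to0$, and we determine the best constant in the limit of small semigroup differences.
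\end{abstract}

\section{Introduction}

Let $A$ and $B$ be self-adjoint operators in a complex Hilbert space, with $A\ge0$ and $B$ bounded below, and put $D_t=e^{-tB}-e^{-tA}$. We are concerned with inequalities of the form
\begin{equation}\label{main}
\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma\le\frac{C}{t^\gamma}\,\|D_t\|_q^q .
\end{equation}
Here $\sigma^-(B)$ lists the negative eigenvalues of $B$ with multiplicity, and $\|D_t\|_q^q$, $q>0$, is the sum of the $q$-th powers of the singular values. For $\gamma=0$ the left-hand side is the number of negative eigenvalues.

Demuth and Katriel \cite[Theorems 4 and 7]{DK} proved (\ref{main}) for $q=1$, $\gamma>1$ and for $q=2$, $\gamma>2$. Hansmann \cite{H1} obtained all $0<q<\gamma$, and $q=\gamma=1$ with $C=1$. For general operators the matter is settled by the following lemma. It is an elementary form of results of Kato \cite{Kato} and Hansmann \cite{H2}, and we claim no novelty for it.

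\begin{lemma}\label{minmax}
Assume that the positive part $(D_t)_+$ is compact, with eigenvalues $\mu_1\ge\mu_2\ge\dots$ (completed by zeros). Then the negative spectrum of $B$ consists of discrete eigenvalues $\lambda_1\le\lambda_2\le\dots$, and $t|\lambda_k|\le\log(1+\mu_k)$.
\end{lemma}

\begin{proof}
A unit vector $\psi$ in the spectral subspace of $B$ for $(-\infty,-s)$, $s>0$, satisfies $\langle\psi,D_t\psi\rangle>e^{ts}-1$. So the dimension of this subspace is at most the number of $\mu_k>e^{ts}-1$.
\end{proof}

Hence (\ref{main}) holds for $q\le\gamma$ with $C=\sup_{b>0}b^\gamma(e^b-1)^{-q}$. The $1\times1$ example of \cite{DK} shows that this constant is the best one and that $q>\gamma$ is impossible.

For Schr\"odinger operators in $\R^d$, for which (\ref{main}) was devised, this leaves a gap. The Lieb-Thirring inequalities (see \cite{FLW}) control the moment of order $q-d/2$ by the $L^q$-norm of the potential, while (\ref{main}) only reaches the order $q$. In \cite{DK2} the order $\gamma=1$ was reached for $d\ge4$, using a Hilbert-Schmidt bound together with a further bound on the kernel of $D_t$. We will show that the Schatten norm of $D_t$, at a single time $t$, already gives the full gain of $d/2$, with no information about the size or regularity of the potential. The closest result known to us is that of Hundertmark and Simon \cite{HS} for Jacobi matrices, where the perturbation itself lies in a Schatten class and the gain is $1/2$.

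Our method is to test $D_t$ on the functions $e^{i\xi\cdot x}\psi$, where $\psi$ has negative energy. We show that $D_t$ is large on each pair of such functions with small momenta $\pm\xi$, so that one weakly bound state forces many eigenvalues of $D_t$. The energy of $e^{i\xi\cdot x}\psi$ is given by the double commutator identity which also underlies the sum rules of Harrell and Stubbe \cite{HSt}. To count eigenvalues we adapt the argument of Rumin \cite{Rumin}, in the form given by Frank \cite{Frank}.

In Section \ref{count} we bound the number of eigenvalues below a negative level. In Section \ref{moments} we deduce the main result, Theorem \ref{mom}, and show that its range of exponents is exact. Section \ref{best} deals with the best constant, which we determine only in the limit $\|D_t\|\to0$. In Section \ref{schr} we return to the Schr\"odinger bounds of \cite{DK,DK2}.

\section{The number of eigenvalues in terms of semigroup differences}\label{count}

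Let $d\ge0$, let $\mathcal K$ be a separable Hilbert space, and let $\mathcal H=L^2(\R^d;\mathcal K)$. We denote by $U_\xi$ multiplication by $e^{i\xi\cdot x}$. Fix a real vector field $a\in L^2_{loc}(\R^d)$, put $\Pi=-i\nabla+a$, and let $H=\Pi^2$ be defined by closing the form $\|\Pi\psi\|^2$ from $C_c^\infty$. The main example is $H=-\Delta$. For $d=0$ we take $\mathcal H=\mathcal K$ and $H=0$. We write $B[\psi]$ for the quadratic form of $B$ and $Q(B)$ for its domain. Our assumptions are:
\begin{itemize}
\item[(A)] $A\ge H$ in the sense of forms.
\item[(B)] $B$ is bounded below, $Q(B)$ is invariant under all $U_\xi$, and
\[
B[U_\xi\psi]+B[U_{-\xi}\psi]\le2B[\psi]+2|\xi|^2\|\psi\|^2,\qquad\psi\in Q(B).
\]
\end{itemize}
For $d=0$ they say only that $A\ge0$ and that $B$ is bounded below, as in \cite{DK}. For $d\ge1$, (B) holds with equality for every closed semibounded Schr\"odinger form $\|(-i\nabla+b)\psi\|^2+V[\psi]$. Here $V$ may be a function of either sign, an operator-valued function, a measure or a distribution, and $b$ need not equal $a$.

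Replacing $A,B,H$ by $tA,tB,tH$ and dilating $x$ by $\sqrt t$ preserves (A) and (B), with a new field $a$. Since no constant will depend on $a$, we may take $t=1$ in the proofs, and we then write $D=D_1$. In the rest of this section $d\ge1$.

The first lemma is the key to all that follows. Put $T=H(2+H)^{-1}$.

\begin{lemma}\label{key}
Assume (A) and (B). For $|\xi|\le\frac13$ and $\psi\in Q(B)$,
\begin{equation}\label{keyi}
\langle\psi,T\psi\rangle-B[\psi]\le\sum_\pm\langle U_{\pm\xi}\psi,D_+U_{\pm\xi}\psi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
From $e^{-y}\ge1-y$ we get $e^{|\xi|^2}e^{-B}\ge1+|\xi|^2-B$. By (B),
\begin{equation}\label{low}
\tfrac12e^{|\xi|^2}\sum_\pm\langle U_{\pm\xi}\psi,e^{-B}U_{\pm\xi}\psi\rangle\ge\|\psi\|^2-B[\psi].
\end{equation}
From $e^{-y}\le(1+y)^{-1}$, $y>-1$, and (A) we get
\[
e^{|\xi|^2}e^{-A}\le(1-|\xi|^2+A)^{-1}\le(1-|\xi|^2+H)^{-1}.
\]
Since $H[U_{\pm\xi}\phi]=H[\phi]\pm2\langle\phi,\xi\cdot\Pi\phi\rangle+|\xi|^2\|\phi\|^2$, the expectation of the last operator in $U_{\pm\xi}\psi$ equals
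\[
\max_{\phi\in Q(H)}\big\{2\re\langle\psi,\phi\rangle-\|\phi\|^2-H[\phi]\mp2\langle\phi,\xi\cdot\Pi\phi\rangle\big\}.
\]
Write the two maximizers as $u\pm v$. The mean of the two maxima is
\[
2\re\langle\psi,u\rangle-\|u\|^2-\|v\|^2-H[u]-H[v]-4\re\langle v,\xi\cdot\Pi u\rangle .
\]
We have $4|\langle v,\xi\cdot\Pi u\rangle|\le\|v\|^2+4|\xi|^2H[u]$ and $4|\xi|^2\le\frac12$. So the mean is at most $2\re\langle\psi,u\rangle-\|u\|^2-\frac12H[u]$, and therefore
\begin{equation}\label{up}
\tfrac12e^{|\xi|^2}\sum_\pm\langle U_{\pm\xi}\psi,e^{-A}U_{\pm\xi}\psi\rangle\le\langle\psi,(1+\tfrac12H)^{-1}\psi\rangle=\|\psi\|^2-\langle\psi,T\psi\rangle .
\end{equation}
Subtract (\ref{up}) from (\ref{low}), and use $D\le D_+$ and $e^{|\xi|^2}\le2$.
\end{proof}

Let $\E$ denote the mean value over the ball $|\xi|\le\frac13$, and let $c_d=3^d\Gamma(1+\frac d2)$.

\begin{lemma}\label{aver}
For every unit vector $u$ and $\tau>0$, $\ \E\langle U_\xi u,e^{-\tau H}U_\xi u\rangle\le c_d\tau^{-d/2}$.
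\end{lemma}

\begin{proof}
By the diamagnetic inequality (see \cite{FLW}), the kernel $k(x,y)$ of $e^{-\tau H/2}$ is dominated by that of $e^{\tau\Delta/2}$. Plancherel's theorem in $\xi$ gives
\[
\int_{\R^d}\|e^{-\tau H/2}U_\xi u\|^2d\xi=(2\pi)^d\iint|k(x,y)|^2\|u(y)\|_{\mathcal K}^2\,dx\,dy\le(\pi/\tau)^{d/2}.
\]
The ball has volume $\pi^{d/2}/c_d$.
\end{proof}

We denote by $N_B(-s)$, or $N(-s)$, the number of eigenvalues of $B$ below $-s$.

\begin{theorem}\label{num}
Assume (A) and (B), and let $(D_t)_+$ be compact, with eigenvalues $\mu_1\ge\mu_2\ge\dots$. For every $s>0$ and every integer $r\ge0$ with $\mu_{r+1}\le\frac1{16}$,
\begin{equation}\label{numi}
N(-s)\le4r+32\,e\,c_d\sum_{k>r,\ \mu_k>0}\mu_k\int_{1/(32\mu_k)}^\infty\tau^{-d/2}e^{-st\tau}\,d\tau .
\end{equation}
\end{theorem}

\begin{proof}
Let $t=1$. We consider only indices with $\mu_k>0$, and let $u_k$ be corresponding orthonormal eigenvectors. Let $\mathcal E$ be the spectral subspace of $B$ for $(-\infty,-s)$. Its dimension $N=N(-s)$ is finite by Lemma \ref{minmax}. Put $S=T+s$, and choose a basis $\psi_1,\dots,\psi_N$ of $\mathcal E$ with $\langle\psi_i,S\psi_j\rangle=\delta_{ij}$.

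Fix $|\xi|\le\frac13$. The $\psi\in\mathcal E$ for which both $U_{\pm\xi}\psi$ are orthogonal to all $u_k$ with $k\le r$ form a subspace of dimension at least $N-2r$. On this subspace (\ref{keyi}) gives
\[
\langle\psi,S\psi\rangle\le\sum_{k>r}\mu_k\sum_\pm|\langle u_k,U_{\pm\xi}\psi\rangle|^2 .
\]
Sum this over an $S$-orthonormal basis of the subspace. The right-hand side can only grow if we complete this basis to an $S$-orthonormal basis of $\mathcal E$, and it is then the same for all such bases. Taking the mean over $\xi$, we obtain
\begin{equation}\label{s1}
N-2r\le2\sum_{k>r}\mu_k\rho_k,\qquad\rho_k=\E\sum_j|\langle U_\xi u_k,\psi_j\rangle|^2 .
\end{equation}

For $E>0$ let $P_E$ be the spectral projection of $S$ for $[0,E]$, and put
\[
\rho_k(E)=\E\sum_j|\langle U_\xi u_k,(1-P_E)\psi_j\rangle|^2,\qquad m(E)=\sup_{\|u\|=1}\E\langle U_\xi u,S^{-1}P_EU_\xi u\rangle .
\]
Bessel's inequality for the orthonormal system $(U_\xi u_k)_k$ gives
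\begin{equation}\label{s2}
\int_0^\infty\sum_k\rho_k(E)\,dE\le\sum_j\int_0^\infty\|(1-P_E)\psi_j\|^2dE=\sum_j\langle\psi_j,S\psi_j\rangle=N.
\end{equation}
Bessel's inequality for $(S^{1/2}\psi_j)_j$ gives $\sum_j|\langle v,P_E\psi_j\rangle|^2\le\langle v,S^{-1}P_Ev\rangle$ for every $v$. Hence $\rho_k\le2\rho_k(E)+2m(E)$. We integrate this over $0<E<8\mu_k$, and use that $m$ is non-decreasing, to get
\[
2\mu_k\rho_k\le\tfrac12\int_0^\infty\rho_k(E)\,dE+4\mu_km(8\mu_k).
\]
Together with (\ref{s1}) and (\ref{s2}) this yields
\begin{equation}\label{s3}
N\le4r+8\sum_{k>r}\mu_km(8\mu_k).
\end{equation}

It remains to bound $m(E)$ for $E\le\frac12$. On the range of $P_E$ we have $T\le\frac12$, so $H\le2$ and $S\ge\frac14(H+s)$; in particular $H+s\le4E$ there. Thus
\[
S^{-1}P_E\le4(H+s)^{-1}\mathbf 1_{\{H+s\le4E\}}\le4e\int_{1/(4E)}^\infty e^{-\tau(H+s)}\,d\tau .
\]
By Lemma \ref{aver}, $m(E)\le4ec_d\int_{1/(4E)}^\infty\tau^{-d/2}e^{-s\tau}d\tau$. Inserting this in (\ref{s3}) proves (\ref{numi}).
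\end{proof}

\section{Eigenvalue inequalities in terms of Schatten norms of semigroup differences}\label{moments}

We now pass to moments. Define
\[
q_*(\gamma,d)=\begin{cases}2\gamma,&d=1\text{ and }\gamma<\frac12,\\ \gamma+\frac d2,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{mom}
Let $d\ge0$ and $\gamma\ge0$, with $\gamma>0$ if $d\le2$, and let $0<q\le q_*(\gamma,d)$. There is a constant $C$, depending only on $\gamma,q,d$, with the following property. If $A,B$ satisfy (A) and (B), $t>0$, and $\Tr(D_t)_+^q<\infty$, then
\[
\sum_{\lambda\in\sigma^-(B)}|\lambda|^\gamma\le\frac C{t^\gamma}\Tr(D_t)_+^q .
\]
In particular (\ref{main}) holds.
\end{theorem}

For a compact self-adjoint $Y$, let $n(\kappa,Y)$ be the number of eigenvalues above $\kappa$. We shall use the Birman-Schwinger principle: if $L\ge0$ is self-adjoint and $X\ge0$ is compact, then
\begin{equation}\label{BS}
N_{L-X}(-s)=n\big(1,X^{1/2}(L+s)^{-1}X^{1/2}\big).
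\end{equation}
For the single case $d=1$, $\gamma=\frac12$ we also quote the bound of Hundertmark, Laptev and Weidl \cite[Theorem 3.1]{HLW}. If $W(x)\ge0$ are trace class operators in $\mathcal K$ with $\Tr W(\cdot)\in L^1(\R)$, then
\begin{equation}\label{HLW}
\sum_{\lambda\in\sigma^-(-d^2/dx^2-W)}|\lambda|^{1/2}\le\frac12\int_\R\Tr W(x)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mom}]
For $d=0$ use Lemma \ref{minmax}. Let $d\ge1$ and $t=1$, and put $\Sigma=\sum_k\mu_k^q$. If $|\lambda_k|>1$, then Lemma \ref{minmax} gives $\mu_k>1$ and $|\lambda_k|^\gamma\le(\log(1+\mu_k))^\gamma\le C\mu_k^q$. So it suffices to bound
\[
M_\gamma=\sum_k\min(|\lambda_k|,1)^\gamma=\gamma\int_0^1s^{\gamma-1}N(-s)\,ds
\]
by $C\Sigma$; for $\gamma=0$ the last expression is to be read as $\lim_{s\to0}N(-s)$. Let $r_0$ be the number of $\mu_k>\frac1{16}$, so that $r_0\le16^q\Sigma$.

\emph{The case $\gamma+\frac d2>1$.} We use (\ref{numi}) with $r=r_0$. For $\gamma>0$ we have $\gamma\int_0^\infty s^{\gamma-1}e^{-s\tau}ds=\Gamma(\gamma+1)\tau^{-\gamma}$, and for $\gamma=0$ we let $s\to0$. In both cases
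\[
M_\gamma\le4r_0+C\sum_{k>r_0}\mu_k\int_{1/(32\mu_k)}^\infty\tau^{-\gamma-d/2}d\tau=4r_0+C'\sum_{k>r_0}\mu_k^{\gamma+d/2}\le C''\Sigma .
\]

\emph{The case $d=1$, $\gamma<\frac12$.} The integrals in (\ref{numi}) are at most $\sqrt{\pi/s}$. Taking for $r$ the number of $\mu_k>\min(\sqrt s,\frac1{16})$, we get
\[
N(-s)\le4r_0+C\sum_{k>r_0}\min(1,\mu_k/\sqrt s).
\]
Since $\gamma\int_0^\infty s^{\gamma-1}\min(1,\mu/\sqrt s)\,ds=\mu^{2\gamma}/(1-2\gamma)$ and $q\le2\gamma$, this gives $M_\gamma\le C\Sigma$.

\emph{The case $d=1$, $\gamma=\frac12$.} If $q<1$, then $M_{1/2}\le M_{q/2}\le C\Sigma$ by the previous case. Let $q=1$. After a gauge transformation, which commutes with $U_\xi$, we have $H=-d^2/dx^2$. The mean of (\ref{keyi}) reads
\[
B\ge T-X,\qquad X=2\,\E\,U_\xi^*D_+U_\xi,\qquad\Tr X=2\Sigma .
\]
Extending the $\xi$-integral to $\R$ and using Plancherel's theorem, we find
\[
\langle\psi,X\psi\rangle\le6\pi\sum_k\mu_k\int_\R|\langle u_k(x),\psi(x)\rangle_{\mathcal K}|^2dx .
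\]
That is, $X\le W$, where $W(x)=6\pi\sum_k\mu_k\langle u_k(x),\cdot\rangle_{\mathcal K}\,u_k(x)$ and $\int\Tr W=6\pi\Sigma$. Now $(T+s)^{-1}\le2(H+s)^{-1}+1$. By (\ref{BS}) and Weyl's inequality for sums of operators,
\[
N(-s)\le n\big(\tfrac12,2X^{1/2}(H+s)^{-1}X^{1/2}\big)+n(\tfrac12,X)\le N_{H-4W}(-s)+4\Sigma .
\]
So (\ref{HLW}) gives $M_{1/2}\le(12\pi+4)\Sigma$.
\end{proof}

Assumption (B) cannot be omitted. Take $A=-\Delta$ and $B=A-\varepsilon\langle\phi,\cdot\rangle\phi$, with $0<\varepsilon\le1$, $\|\phi\|=1$ and $A[\phi]\le\varepsilon/2$. Then $\lambda_1\le-\varepsilon/2$ and $\|D\|_1\le e\varepsilon$, so that no exponent $q>\max(\gamma,1)$ is possible for such pairs.

To see that the range in Theorem \ref{mom} is exact, we need the behaviour of $D_t$ for small $t$. We include a proof of this standard semiclassical formula.

\begin{lemma}\label{small}
Let $A=-\Delta$ and $B=-\Delta+V$ in $L^2(\R^d)$, with real $V\in C_c(\R^d)$. Then $\|D_t\|=O(t)$ as $t\to0$, and for $q>1$
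\[
\lim_{t\to0}t^{\frac d2-q}\|D_t\|_q^q=(4\pi q)^{-d/2}\int|V|^q\,dx .
\]
\end{lemma}

\begin{proof}
Let $t\le1$. For times at most $1$, the heat kernel of $B$ is bounded by a constant times that of $A$. With $w(x)=(1+|x|)^d$ it follows that
\[
\|Ve^{-tL/2}\|_1\le\|Ve^{-tL/4}w\|_2\,\|w^{-1}e^{-tL/4}\|_2\le Ct^{-d/2},\qquad L=A,B.
\]
In Duhamel's formula $D_t=-\int_0^te^{-\tau B}Ve^{-(t-\tau)A}d\tau$ one of the two times is at least $t/2$. Hence $\|D_t\|\le Ct$ and $\|D_t\|_1\le Ct^{1-d/2}$.

For an integer $n\ge2$, the Feynman-Kac formula gives
\[
\Tr D_t^n=(4\pi nt)^{-d/2}\int_{\R^d}\mathbf E\prod_{j=1}^n\Big(e^{-t\int_{j-1}^jV(x+\sqrt t\,\omega(\sigma))d\sigma}-1\Big)dx,
\]
where $\mathbf E$ is the expectation over Brownian loops $\omega$ on $[0,n]$ starting at $0$. Each factor, divided by $t$, is bounded, tends to $-V(x)$, and vanishes for $|x|>C+\max|\omega|$. By dominated convergence,
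\[
\lim_{t\to0}t^{d/2}\Tr f(D_t/t)=(2\pi)^{-d}\iint f\big(-V(x)e^{-|\eta|^2}\big)\,dx\,d\eta
\]
for every polynomial $f(y)$ divisible by $y^2$. Since $q>1$, on any bounded interval there are such polynomials with $|f(y)-|y|^q|\le\varepsilon|y|$, for any $\varepsilon>0$. The bounds on $\|D_t\|$ and $\|D_t\|_1$ thus extend the limit to $f(y)=|y|^q$.
\end{proof}

\begin{theorem}\label{opt}
Let $d\ge1$, $\gamma\ge0$, $q>0$ and $A=-\Delta$ in $L^2(\R^d)$. Inequality (\ref{main}) holds with a single constant for all $t>0$ and all $B=-\Delta+V$, $V\in C_c^\infty(\R^d)$, $V\le0$, if and only if $\gamma$ and $q$ satisfy the conditions of Theorem \ref{mom}.
\end{theorem}

\begin{proof}
Only necessity remains to be shown. Fix $V$ such that $B$ has a negative eigenvalue. If $q>\max(1,\gamma+\frac d2)$, then by Lemma \ref{small} the right-hand side of (\ref{main}) tends to $0$ as $t\to0$, which is a contradiction.

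It remains to exclude $\gamma=0$ for $d\le2$, and $q>2\gamma$ for $d=1$. Take $t=1$ and $B=-\Delta+\varepsilon V$, $0<\varepsilon\le1$. For $d\le2$ this operator has a negative eigenvalue, and for $d=1$ we have $\lambda_1\le-c\varepsilon^2$ \cite{S76}. By \cite[Theorem 1]{HKNSV}, the $n$-th singular value of $D$ is at most $Ce^{-cn^{1/d}}$, with constants depending only on $d$, on the support of $\varepsilon V$ and on a bound for its Kato norm. It is also at most $\|D\|\le C\varepsilon$. Hence $\|D\|_q^q=O(\varepsilon^{\theta q})$ for every $\theta<1$. Letting $\varepsilon\to0$ in (\ref{main}) gives both assertions.
\end{proof}

\section{The best constant for small semigroup differences}\label{best}

In this section $d\ge1$, $\mathcal K=\C$, $A=H=-\Delta$, $\gamma\ge0$ and $q=\gamma+\frac d2>1$. Let $L_{\gamma,d}$ be the best constant in the Lieb-Thirring inequality
\begin{equation}\label{LT}
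\sum_{\lambda\in\sigma^-(-\Delta-W)}|\lambda|^\gamma\le L_{\gamma,d}\int W^q\,dx,\qquad W\ge0,
\end{equation}
which for $\gamma=0$ is the Cwikel-Lieb-Rozenblum inequality. Let $C_\varepsilon$ be the smallest constant for which (\ref{main}) holds for all $t>0$ and all $B$ satisfying (B) with $\|D_t\|\le\varepsilon$.

\begin{theorem}\label{sharp}
For every $\varepsilon>0$ we have $C_\varepsilon\ge(4\pi q)^{d/2}L_{\gamma,d}$, and
\[
\lim_{\varepsilon\to0}C_\varepsilon=(4\pi q)^{d/2}L_{\gamma,d}.
\]
\end{theorem}

\begin{proof}
For $B=-\Delta-W$, $0\le W\in C_c(\R^d)$, let $t\to0$ in (\ref{main}). By Lemma \ref{small} we get (\ref{LT}) with the constant $(4\pi q)^{-d/2}C_\varepsilon$. This extends to all $0\le W\in L^q$ by approximation and the min-max principle, and proves the lower bound.

For the upper bound let $t=1$ and $\|D\|\le\varepsilon\le1$, $\|D\|_q<\infty$. Fix $R\ge1$ and $0<\delta<1$. Constants $C$ may depend on $R$ and $\delta$, but not on $B$ or $\varepsilon$.

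\emph{Step 1: a refinement of Lemma \ref{key}.} The function $G(y)=e^{-y}-1+y$ is $y^2$ times a smooth positive function. So there is a real $g\in C_c^\infty(\R)$ with $g^2\le G$ everywhere and $g^2=G$ on $[-R^2,15R^2]$. For $|\xi|\le R$ put
\[
Z_\xi=g(B-|\xi|^2)-g(H-|\xi|^2),\qquad\theta=\delta/(13R^2e^{R^2}).
\]
For $v\in Q(B)$ we have
\begin{align*}
e^{|\xi|^2}\langle v,e^{-B}v\rangle&\ge(1+|\xi|^2)\|v\|^2-B[v]+\|g(B-|\xi|^2)v\|^2,\\
\|g(B-|\xi|^2)v\|^2&\ge(1-\theta)\|g(H-|\xi|^2)v\|^2-\theta^{-1}\|Z_\xi v\|^2 .
\end{align*}
With $\ell(y)=1-e^{-y}+(1-\theta)g(y)^2$, these give
\[
\langle v,(e^{|\xi|^2}D+\theta^{-1}Z_\xi^2)v\rangle\ge|\xi|^2\|v\|^2-B[v]+\langle v,\ell(H-|\xi|^2)v\rangle .
\]
We apply this to $v=U_{\pm\xi}\psi$. The operator $U_{\pm\xi}^*\ell(H-|\xi|^2)U_{\pm\xi}$ is the Fourier multiplier $\ell(y_\pm)$, where $y_\pm=|\eta|^2\pm2\xi\cdot\eta\ge-R^2$.

If $|\eta|\le3R$, then $|y_\pm|\le5R|\eta|\le15R^2$. In this case $\ell(y_\pm)=y_\pm-\theta G(y_\pm)$ and $G(y_\pm)\le\frac12e^{R^2}y_\pm^2$, so the mean of $\ell(y_\pm)$ is at least $(1-\delta)|\eta|^2$. If $|\eta|>3R$, then $y_\pm\ge3$ and $\ell(y_\pm)\ge\frac12$. Setting $T'=\min((1-\delta)H,\frac12)$ and using (B), we obtain
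\begin{equation}\label{key2}
\langle\psi,T'\psi\rangle-B[\psi]\le\tfrac12\sum_\pm\langle U_{\pm\xi}\psi,(e^{|\xi|^2}D+\theta^{-1}Z_\xi^2)U_{\pm\xi}\psi\rangle .
\end{equation}

\emph{Step 2: the error term.} Put $K=e^{-B}$ and $K_0=e^{-H}$. Then $Z_\xi=f_\xi(K)-f_\xi(K_0)$, where the functions $f_\xi(u)=g(-\log u-|\xi|^2)$, $|\xi|\le R$, form a bounded family in $C_c^\infty(0,\infty)$. Their Fourier transforms are bounded by $C(1+|\tau|)^{-3}$. Since
\begin{equation}\label{duh}
e^{i\tau K}-e^{i\tau K_0}=i\int_0^\tau e^{i(\tau-\sigma)K}(K-K_0)e^{i\sigma K_0}\,d\sigma,
\end{equation}
we get $\|Z_\xi v\|\le C\int_\R(1+|\sigma|)^{-2}\|De^{i\sigma K_0}v\|\,d\sigma$. By the Cauchy-Schwarz inequality,
\[
\theta^{-1}Z_\xi^2\le Y:=C\int_\R(1+|\sigma|)^{-2}e^{-i\sigma K_0}D^2e^{i\sigma K_0}\,d\sigma .
\]
The operator $M=|D|+Y$ does not depend on $\xi$, and
\[
e^{|\xi|^2}D+\theta^{-1}Z_\xi^2\le e^{|\xi|^2}M,\qquad\|M\|\le C\varepsilon,\qquad\|M\|_q\le(1+C\varepsilon)\|D\|_q .
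\]
Let $z=\int_{|\xi|\le R}e^{-q|\xi|^2}d\xi$ and $w(\xi)=e^{-(q-1)|\xi|^2}\mathbf 1_{\{|\xi|\le R\}}$. Averaging (\ref{key2}) over $|\xi|\le R$ with the density $z^{-1}e^{-q|\xi|^2}$ gives
\begin{equation}\label{BX}
B\ge T'-X,\qquad X=z^{-1}\int w(\xi)\,U_\xi^*MU_\xi\,d\xi,\qquad\|X\|\le C\varepsilon .
\end{equation}

\emph{Step 3: $X$ is dominated by a potential.} Let $q'=q/(q-1)$, $\psi_1,\dots,\psi_n\in C_c^\infty$ and $\rho=\sum_j|\psi_j|^2$. As in the proof of the Kato-Seiler-Simon inequality, consider the operators $J_\zeta:L^2(\R^d;\C^n)\to L^2(\R^d)$,
\[
(J_\zeta\phi)(x)=\sum_j\rho(x)^{\zeta-\frac12}\psi_j(x)\int w(\xi)^\zeta e^{i\xi\cdot x}\phi_j(\xi)\,d\xi,
\]
where powers of $0$ are read as $0$. For $\re\zeta=0$ we have $\|J_\zeta\|\le(2\pi)^{d/2}$. For $\re\zeta=q'/2$ we have $\|J_\zeta\|_2^2=z\int\rho^{q'}$. Complex interpolation \cite[Chapter 2]{S05} gives $\|J_{1/2}\|_{2q'}^2\le(2\pi)^{d/q}z^{1/q'}\|\rho\|_{L^{q'}}$. By H\"older's inequality,
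\[
\sum_j\langle\psi_j,X\psi_j\rangle=z^{-1}\Tr(MJ_{1/2}J_{1/2}^*)\le\Lambda\|\rho\|_{L^{q'}},\qquad\Lambda=\Big(\frac{(2\pi)^d}z\Big)^{1/q}\|M\|_q .
\]
The set $\mathcal W=\{W\ge0:\|W\|_{L^q}\le\Lambda\}$ is convex and weakly compact. Applying the last bound to the functions $\sqrt{c_j}\,\psi_j$, we see that for any $c_j\ge0$ some $W\in\mathcal W$ satisfies $\sum_jc_j\langle\psi_j,(W-X)\psi_j\rangle\ge0$. By the minimax theorem, one $W\in\mathcal W$ satisfies $\langle\psi_j,(W-X)\psi_j\rangle\ge0$ for all $j\le n$. By compactness, one $W\in\mathcal W$ satisfies $X\le W$ on all of $C_c^\infty$, and hence on $Q(H)$.

\emph{Step 4: conclusion.} For small $\varepsilon$, the number $\kappa=1-2\|X\|$ is positive. Since $(T'+s)^{-1}\le((1-\delta)H+s)^{-1}+2$, it follows from (\ref{BX}) and (\ref{BS}) that
\[
N(-s)\le n\big(\kappa,X^{1/2}((1-\delta)H+s)^{-1}X^{1/2}\big)\le N_{(1-\delta)H-W/\kappa}(-s).
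\]
By (\ref{LT}), $\sum|\lambda|^\gamma\le L_{\gamma,d}(1-\delta)^{-d/2}\kappa^{-q}\Lambda^q$. Therefore
\[
\limsup_{\varepsilon\to0}C_\varepsilon\le L_{\gamma,d}(1-\delta)^{-d/2}(2\pi)^d/z .
\]
Finally let $\delta\to0$ and $R\to\infty$, so that $z\to(\pi/q)^{d/2}$.
\end{proof}

For $\gamma\ge\frac32$ the constant $L_{\gamma,d}$ has its semiclassical value \cite{LW}, and the limit equals $q^{d/2}\Gamma(\gamma+1)/\Gamma(q+1)$. For example, when $d=1$ and $\gamma=\frac32$ the norm in (\ref{main}) is the Hilbert-Schmidt norm, and the limit is $\frac3{16}\sqrt{8\pi}\approx0.94$. It is natural to ask whether $C_\varepsilon=(4\pi q)^{d/2}L_{\gamma,d}$ for every $\varepsilon$. We have not been able to decide this. Theorem \ref{mom} shows only that $C_\varepsilon$ remains bounded as $\varepsilon\to\infty$.

\section{Application to Schr\"odinger operators}\label{schr}

Let $A=-\Delta$. Taking $q=1$ and $q=2$ in Theorem \ref{mom} gives the following.

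\begin{corollary}\label{cor1}
Let $B$ be any semibounded Schr\"odinger operator in $\R^d$, and let $t>0$.
\begin{enumerate}
\item If $D_t$ is of trace class, then $\sigma^-(B)$ is finite for $d\ge3$. The moments of order $\gamma>0$ are finite for $d=2$, and those of order $\gamma\ge\frac12$ for $d=1$.
\item If $D_t$ is Hilbert-Schmidt, then $\sigma^-(B)$ is finite for $d\ge4$. The moments of order $\gamma\ge2-\frac d2$ are finite for $d\le3$.
\end{enumerate}
\end{corollary}

The hypotheses of \cite[Theorem 1]{DK2}, where $d\ge4$, are shown there to make the semigroup difference for the negative part of the potential Hilbert-Schmidt. They therefore imply that the number of negative eigenvalues is finite, and not only their sum.

Now let $B=-\Delta+V$, where $V$ is a Kato potential: $V_-=\max(-V,0)$ belongs to the Kato class, and $\max(V,0)$ does so locally. Following \cite{DK}, put
\[
\beta(c)=\|(c-\Delta)^{-1}V_-\|_{L^\infty},\qquad\|V_-\|_{K^\alpha}=\sup_{c>0}c^\alpha\beta(c),
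\]
and recall that $\beta(c)\to0$ as $c\to\infty$. The next bounds appear in \cite[Theorems 10--13]{DK} for $\gamma>2$.

\begin{corollary}\label{cor2}
Let $j\in\{1,2\}$, $\gamma\ge0$ and $\gamma+\frac d2\ge j$, with $\gamma>0$ if $d=2$. If $V$ is a Kato potential, $V_-\in L^j(\R^d)$ and $\beta(c)\le\frac18$, then
\[
\sum_{\lambda\in\sigma^-(-\Delta+V)}|\lambda|^\gamma\le C_{\gamma,d}\,c^{\gamma+\frac d2-j}\|V_-\|_{L^j}^j .
\]
In particular, for $\alpha>0$ one may take $c=(8\|V_-\|_{K^\alpha})^{1/\alpha}$ when this is finite.
\end{corollary}

\begin{proof}
By the min-max principle and scaling we may assume $V=-V_-$ and $c=1$. It is shown in \cite[Section 4]{DK} that $\|D\|_2^2\le C_d(1-4\beta(1))^{-1/2}\|V_-\|_{L^j}^j$ for $j=1,2$. So Theorem \ref{mom} with $q=2$ gives the result when $\gamma+\frac d2\ge2$.

In the remaining cases $j=1$ and $d\le3$. Put $R_0=(A+1)^{-1}$. The Schur test gives $\|V_-^{1/2}R_0V_-^{1/2}\|\le\beta(1)\le\frac18$. Hence $R=(B+1)^{-1}$ satisfies $0\le R-R_0\le\frac87R_0V_-R_0$, and $\|R-R_0\|_1\le C\|V_-\|_{L^1}$ because $d\le3$. We have $D=f(R)-f(R_0)$, where $f\in C_c^\infty(\R)$ equals $e^{1-1/u}$ for $0<u\le2$. Writing $f$ as a Fourier integral and applying (\ref{duh}) to $R$ and $R_0$, we get $\|D\|_1\le C\|V_-\|_{L^1}$. Now use Theorem \ref{mom} with $q=1$.
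\end{proof}

It was asked in \cite{DK2} whether, for $d=2,3$, the sum of the negative eigenvalues is finite when $V$ is a Kato potential with $V_-\in L^p$. For $1\le p\le2$ it is. Cutting $V_-$ at height $1$ gives $V_-=V_1+V_2$ with $0\le V_j\in L^j$ in the Kato class. Then
\[
N(-s)\le N_{-\Delta-2V_1}(-s)+N_{-\Delta-2V_2}(-s),
\]
and Corollary \ref{cor2} applies to both terms with $\gamma=1$.

We end by comparing Theorem \ref{mom} with the Lieb-Thirring inequalities. The bounds of \cite{DK} were shown there to be independent of them. Theorem \ref{mom}, by contrast, contains them up to the value of the constant when $\gamma+\frac d2>1$. Its proof in that range does not use (\ref{LT}), and Lemma \ref{small} turns it into (\ref{LT}) as $t\to0$. For fixed $t$ it says more, since its right-hand side is finite for many potentials for which (\ref{LT}) gives nothing. For instance, if $\gamma+\frac d2\ge2$, this is so for every non-positive Kato potential in $L^1\setminus L^{\gamma+d/2}$.

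\end{document}
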